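\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\wh}{\widehat}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Opt}{\mathsf{Opt}}

\title{Near-Optimal Online Prediction with an Optimization Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to sub-polynomial factors, the time needed for online learning with $N$ experts, binary losses and an offline optimization oracle (against an oblivious adversary). Hazan and Koren (STOC 2016) obtained regret $\tO(N^{1/4}\sqrt T)$ in polylogarithmic time per round, and their lower bound matches this only for $T\approx\sqrt N$. We obtain regret $\tO(\sqrt T)+N^{1/2+o(1)}$ in polylogarithmic amortized time, and prove that both terms are necessary. The total time to reach average regret $\eps$ is therefore about $\sqrt N/\eps+1/\eps^2$, down from $\sqrt N/\eps^2$. For arbitrary losses in $[0,1]$ we prove the weaker bound $\tO(\sqrt T+\poly(N))$, which is near-optimal for long horizons.

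Our algorithm uses the oracle to score whole neighborhoods of random experts while reading very few losses. It follows a small pool of these neighborhoods, and relies on a recursive copy of itself between updates of the pool.
\end{abstract}

\section{Introduction}

In prediction with expert advice, an algorithm picks one of $N$ experts in each of $T$ rounds and pays that expert's loss. Its \emph{regret} is its total loss minus that of the best expert in hindsight. Multiplicative weights attains the optimal regret $O(\sqrt{T\log N})$ \cite{LW94,FS97}, but spends time $N$ in every round. When the experts form a large hypothesis class, this is unaffordable.

The usual remedy is to reduce to offline optimization, through an oracle that returns the best expert on a weighted set of examples. Such reductions are very efficient when the problem has structure \cite{KV05,DHL20}. Hazan and Koren \cite{HK16} studied what the oracle can do in the absence of any structure. They gave an algorithm with regret $\tO(N^{1/4}\sqrt T)$ and polylogarithmic time per round. It reaches average regret $\eps$ in total time $\tO(\sqrt N/\eps^2)$. They also proved that time $\widetilde\Omega(\sqrt N)$ is necessary for constant $\eps$.

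These results settle how long it takes to get any non-trivial guarantee. They leave undetermined the rate of learning afterwards. The upper bound stays a factor $N^{1/4}$ above the statistical rate at every horizon, whereas the lower bound is consistent with a cost that is paid only once.
\begin{center}
\emph{With an optimization oracle and polylogarithmic time per round,\\ what is the optimal regret? Is the price of efficiency multiplicative or additive?}
\end{center}
We show that the price is additive. For binary losses we show that it is $N^{1/2+o(1)}$.

\subsection{Our results}

We work in the model of \cite{HK16}, recalled in Section~\ref{sec:prelim}. The loss sequence is fixed in advance. Reading one loss or calling the optimization oracle takes unit time. Per-round times are amortized, and $\tO(\cdot)$ hides polylogarithmic factors in $N$ and $T$.

\begin{theorem}[Informal, see Theorem~\ref{thm:main}]\label{thm:intro-main}
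For losses in $\{0,1\}$, there is an algorithm that takes $\tO(1)$ time per round and has regret $\tO(\sqrt T)+N^{1/2+o(1)}$ with high probability.
\end{theorem}

Here are three consequences.
\begin{itemize}
\item At $T=N$, the regret is $N^{1/2+o(1)}$. The previous bound was $\tO(N^{3/4})$.
\item For $T\ge N^{1.01}$, the algorithm matches the regret of multiplicative weights up to logarithmic factors, with time per round $\tO(1)$ in place of $N$.
\item For every fixed $\gamma>0$, average regret $\eps$ is reached in total time $\tO(\sqrt N/\eps^{1+\gamma}+1/\eps^2)$.
\end{itemize}

More generally, time $\tO(q)$ per round replaces $N$ by $N/q$ in the regret bound. This whole trade-off is optimal up to sub-polynomial factors.

\begin{theorem}[Informal, see Theorem~\ref{thm:lower}]\label{thm:intro-lower}
An algorithm that takes time $q$ per round has expected regret $\Omega(\min\{T,\sqrt T+\sqrt{N/q}\})$ on some instance with binary losses. Reaching a small average regret $\eps$ takes total time $\Omega(\sqrt N/\eps+1/\eps^2)$.
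\end{theorem}

Binary losses include agnostic online classification with a finite class and a weighted ERM oracle. Theorem~\ref{thm:intro-main} also extends to real losses whenever the oracle accepts thresholded losses, as in cost-sensitive classification (Corollary~\ref{cor:threshold}). For completely general real losses we do not obtain the exponent $1/2$, but the price is still additive.

\begin{theorem}[Informal, see Theorem~\ref{thm:real}]
For arbitrary losses in $[0,1]$, there is an algorithm that takes $\tO(1)$ time per round and has regret $\tO(\sqrt T+\poly(N))$ with high probability.
\end{theorem}

\subsection{Technical overview}

We ignore sub-polynomial factors here and write $r=\sqrt T+\sqrt N$ for the target regret.

\subsubsection{Random experts as guides}

Call an expert a \emph{leader} if it has the least cumulative loss at some time. Hazan and Koren sample $K$ experts and compete with them by a bandit algorithm, at cost $\sqrt{KT}$. After the last time that a sampled expert leads, only $N/K$ distinct leaders remain, and following these costs $\sqrt{NT/K}$. The best choice of $K$ gives $N^{1/4}\sqrt T$. We lower both costs.

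\paragraph{Following leaders more cheaply}
Fix an expert $u$ and a number $\lambda\in(0,1]$. Charge every expert an extra $\lambda$ whenever its loss differs from that of $u$. We call $(u,\lambda)$ a \emph{guide}, and call the least penalized loss its \emph{value}. With binary losses the penalty just reweights the rounds, so the oracle finds the penalized leader. The penalty also absorbs the variance term of a second-order regret bound. As a result, following $k$ distinct penalized leaders costs only $k/\lambda$.

\paragraph{Scoring guides more cheaply}
The oracle returns an expert without its loss. Nevertheless, by watching the answer change as a sparse penalty is turned up, we can estimate how far a guide's value is from the optimal loss. Reading $\lambda T/r$ losses gives additive error $r$, plus a small relative error.

\paragraph{A ladder of scales}
For each $\lambda=1,\frac12,\frac14,\dots,r/T$ we sample $N/(\lambda r)$ guides. Scoring all the guides of one scale takes time $NT/r^2\le T$. At $\lambda=1$ the value is the loss of $u$ itself, so we can simply play $u$. At $\lambda=r/T$ every value is within $r$ of the optimum. Now consider the penalized leaders of a guide at scale $\lambda$. If there are fewer than $\lambda r$ of them, following them costs $r$. If there are more, then one of them was sampled at scale $2\lambda$, and we already compete with it.

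\subsubsection{Pool selection and bootstrapping}

We can follow only a few guides at a time. We give each guide a random bonus, and at $B$ checkpoints we select the best-scoring guides into a pool. The bonuses ensure that few guides are close to the best. So a guide enters the pool while the algorithm is still ahead of its target by some margin, and the margin pays for following it.

Two difficulties remain. A guide may become good between checkpoints, and the scores have relative error. We handle both by running a recursive copy of the algorithm between checkpoints. If that copy has regret $\rho'$, then a late entry costs $\rho'$. Moreover, every score that matters lies in a range of width about $B\rho'$, so the relative error is harmless. Each level of recursion loses a polylogarithmic factor, and $B=T^{o(1)}$ balances these losses against the cost of scoring.

\subsection{Compared with Hazan and Koren}

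\paragraph{Upper bound}
To our knowledge, $\tO(N^{1/4}\sqrt T)$ was the best bound known in this model, even for binary losses. We use two ideas from \cite{HK16}. One is to keep buffers of recent leaders and telescope along the leader's loss; regret in terms of the number of leaders was studied earlier in \cite{GCGM13}. The other is that a random sample hits every long list of leaders, an argument that they trace to Aldous \cite{Ald83}. Their algorithm needs only the unweighted leader of each round, while ours calls the oracle on reweighted histories. For general real losses and short horizons, their bound remains the better one.

\paragraph{Lower bound}
The lower bound of \cite{HK16} (see also \cite[Chapter 14]{Haz}) concerns total time below about $\sqrt N$. Like theirs, our instance makes the oracle disclose good experts one at a time. We let the other experts err only rarely, which keeps the good ones hidden at longer horizons.

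\subsection{Related work}

\paragraph{Oracle-efficient learning}
Polynomial dependence on $N$ can be avoided under structural assumptions \cite{KV05,DHL20}, smoothness \cite{BDGR22}, or stochastic inputs \cite{BH26}. Another line of work bounds regret and oracle calls in terms of Littlestone dimension, for classes that are accessible only through the oracle \cite{AAD23,AHR25,AHR26}. There the learner cannot sample a random hypothesis, and the bounds are incomparable with ours. With no optimization oracle, reading $q$ losses per round gives regret $\widetilde\Theta(\sqrt{NT/q})$ \cite{SBCA14}.

\paragraph{Small pools of experts}
Peng and Zhang \cite{PZ23} maintain a small pool of sampled experts to save memory, and bootstrap against a shorter-horizon copy of their algorithm to reduce the width of the losses; see also \cite{PR23}. Our recursion uses this technique. Asi et al.\ \cite{AFK26} bound the number of distinct experts played, by joining a rising expert at a random threshold and spending the gain later. Our margin argument is of the same kind. These works do not have an optimization oracle.

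\paragraph{Other techniques}
Exponential bonuses come from follow-the-perturbed-leader \cite{KV05}. Recovering values from the choices of an optimizer is the envelope argument behind Myerson's payment identity \cite{Mye81}. Disagreement terms have been encoded in oracle calls in active learning \cite{HAH15}.

\subsection{Organization}
Section~\ref{sec:prelim} gives the model and basic tools. Section~\ref{sec:blocks} shows how to score and follow one guide, and Section~\ref{sec:full} assembles the algorithm. Section~\ref{sec:real} treats real losses, Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:con} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations}
We assume $N\ge2$ and write $[n]=\{1,\dots,n\}$. Logarithms are natural. Let $\Lambda=\lceil C\log(NT)\rceil\ge 10$ for a large constant $C$. An event holds \emph{with high probability} if it fails with probability at most $\poly(N,T,\Lambda)\,e^{-\Lambda/6}$. We use polynomially many such events, so for large $C$ they all hold with probability at least $1-(NT)^{-10}$.

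\subsection{Online learning with an optimization oracle}

\begin{definition}[Optimizable experts \cite{HK16}]
An adversary fixes a loss function $\ell:[N]\times\mathcal Y\to[0,1]$ and actions $y_1,\dots,y_T\in\mathcal Y$. In round $t$ the algorithm picks $x_t\in[N]$, then sees $y_t$ and pays $\ell_t(x_t):=\ell(x_t,y_t)$. It accesses $\ell$ through two oracles:
\begin{itemize}
\item $\Val(x,y)$ returns $\ell(x,y)$.
\item $\Opt$ takes a list of actions $y$ with weights $w_y\ge0$, and returns an expert minimizing $\sum_y w_y\ell(x,y)$. Ties are broken by an arbitrary fixed rule.
\end{itemize}
The losses are \emph{binary} if $\ell$ takes values in $\{0,1\}$.
\end{definition}

A round, an oracle call, an arithmetic operation and a random draw each take unit time. As in \cite{HK16}, a list stays in memory between calls and need not be normalized. We pay for every entry that we write or change.

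Put $L_t(x)=\sum_{v\le t}\ell_v(x)$, $\OPT_t=\min_xL_t(x)$ and $\gap_t(x)=L_t(x)-\OPT_t$. An algorithm has \emph{prefix regret} $\rho$ if $\sum_{v\le t}\ell_v(x_v)\le\OPT_t+\rho$ for every $t$. When we work on a block of rounds, we number them from $1$, and this notation refers to the block.

\subsection{Algorithmic and mathematical tools}

\paragraph{Tracking with few queries}
The procedure \textsc{Track} has a rate $\eta$ and several arrays of slots, with $\poly(T,\Lambda)$ slots in total. In round $t$, slot $i$ holds an expert $e_t(i)$, and there is a loss function $g_t$ with $\eta|g_t(x)-g_t(x')|\le\frac12$ for all $x,x'$. Both may depend on the past, but are fixed before \textsc{Track} makes its draws for round $t$. Every slot has a weight $w_i$, initially $1$. Let $k_i$ be the size of the array containing $i$. In each round, \textsc{Track} does the following.
\begin{enumerate}
\item Draw a slot with probability proportional to $w_i/k_i$, and output its expert $\xi_t$.
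\item From each array, independently pick a uniform slot $i$. Compute $\Delta_t(i)=g_t(\xi_t)-g_t(e_t(i))$, and set $w_i\leftarrow\max\{1,\,w_i(1+\eta\Delta_t(i))\}$.
\end{enumerate}
With a tree of partial sums, a round takes $\tO(1)$ time per array. This is the Prod update \cite{CMS07}, with a weight floor in the spirit of \cite{HW98} and sampled loss differences as in \cite{TS18}.

\begin{lemma}[tracking]\label{lem:track}
With high probability, for every slot $i$ and every interval $I$ of rounds,
\[
\sum_{t\in I}\Delta_t(i)\le\frac{k_i\Lambda}{\eta}+2\eta\sum_{t\in I}\Delta_t(i)^2 .
\]
\end{lemma}
\begin{proof}
Without the floor, the expected change of the total weight in a round is $\eta\sum_i(w_i/k_i)\,\E[\Delta_t(i)]$. This is zero by the choice of $\xi_t$. The floor adds at most $\frac12$ per array. By Markov's inequality, with high probability all weights stay below $e^{\Lambda/2}$.

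Fix $i$ and $I$. Let $a_t=\eta\Delta_t(i)$, and let $J_t$ indicate that $i$ is picked in step 2. Since $1/(1+a)\le1-a+2a^2$ for $|a|\le\frac12$, the expectation of $1/(1+J_ta_t)$, given the past and $\xi_t$, is at most $e^{-(a_t-2a_t^2)/k_i}$. Hence
\[
\exp\Big(\frac1{k_i}\sum_{t\in I}(a_t-2a_t^2)\Big)\Big/\prod_{t\in I}(1+J_ta_t)
\]
has expectation at most $1$, and with high probability it is at most $e^{\Lambda/2}$. The product is at most the value of $w_i$ at the end of $I$. So $\sum_{t\in I}(a_t-2a_t^2)\le k_i\Lambda$.
\end{proof}

\paragraph{Sampling and random bonuses}
We need two probabilistic facts.

\begin{lemma}[sampling]\label{lem:sample}
Let $a_1,\dots,a_c\in[0,1]$ have sum $A$. Draw $m$ indices independently and uniformly, and let $\wh A$ be $c/m$ times the sum of the sampled values. For $\delta\in(0,1]$ and $\beta>0$,
\[
\Pr\big[|\wh A-A|>\delta A+\beta\big]\le2e^{-\delta\beta m/(3c)}.
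\]
\end{lemma}
\begin{proof}
Let $\mu=Am/c$ and $\theta=\delta\mu+\beta m/c$. The sample sum has mean $\mu$ and variance at most $\mu\le\theta/\delta$. Bernstein's inequality bounds the probability by $2\exp(-\theta^2/(2\mu+2\theta/3))\le2e^{-\delta\theta/3}$.
\end{proof}

\begin{lemma}[few near-minimizers]\label{lem:crowd}
Fix at least $\Lambda$ real numbers $a_i$. Let $f_i=a_i-b_i$, where the $b_i$ are independent exponential variables of mean $h$. With high probability, at most $\Lambda$ indices satisfy $f_i\le\min_jf_j+h$.
\end{lemma}
\begin{proof}
The function $\mu(\theta)=\sum_i\Pr[f_i\le\theta]$ is continuous and satisfies $\mu(\theta+h)\le e\mu(\theta)$. Choose $\theta$ with $\mu(\theta)=\Lambda/6$. Then $\Pr[\min_jf_j>\theta]\le e^{-\Lambda/6}$. Since $\mu(\theta+h)\le\Lambda/2$, the Chernoff bound shows that more than $\Lambda$ of the $f_i$ are at most $\theta+h$ with probability at most $e^{-\Lambda/6}$.
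\end{proof}

\section{The building blocks}\label{sec:blocks}

Fix a block of $n$ rounds, an additive accuracy $r\ge1$ and a relative accuracy $\delta\le1/5$. In this section and the next, the losses are binary unless stated otherwise.

\subsection{Guides}

A \emph{guide} is a pair $(u,\lambda)$ with $u\in[N]$ and $\lambda\in\{1,\frac12,\frac14,\dots\}$. Let $d_t(z)$ count the rounds $v\le t$ with $\ell_v(z)\ne\ell_v(u)$, and let $d_t^+(z)$ count those with $\ell_v(z)>\ell_v(u)$. Define
\[
F_t(z)=L_t(z)+\lambda d_t(z),\qquad M_t=\min_zF_t(z),\qquad E_t=M_t-\OPT_t .
\]
We call $M_t$ the \emph{value} of the guide and $E_t\ge0$ its \emph{excess}. Taking $z$ to be $u$ or a best expert gives
\begin{equation}\label{eq:value}
M_t\le\min\{L_t(u),\ \OPT_t+\lambda t\}.
\end{equation}
Since the losses are binary, $d_t(z)=2d_t^+(z)-L_t(z)+L_t(u)$. Therefore
\begin{equation}\label{eq:linear}
F_t(z)=(1-\lambda)L_t(z)+2\lambda d_t^+(z)+\lambda L_t(u),
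\qquad d_t^+(z)=\sum_{v\le t:\ \ell_v(u)=0}\ell_v(z).
\end{equation}
Up to a constant, $F_t$ is thus a nonnegative combination of past losses, and $\Opt$ can minimize it. Equation \eqref{eq:linear} also shows that $2\lambda d_t^+(z)\le F_t(z)-\OPT_t$, and that $M_t=L_t(u)$ when $\lambda=1$.

\paragraph{Sketching the past}
We cannot afford to read the whole history of $u$. A \emph{sketch at time $c$} consists of $m=\lceil\Lambda\lambda c/(\delta r)\rceil$ independent uniform rounds from $[c]$. Let $\wh d(z)$ and $\wh d^+(z)$ be the resulting estimates of $d_c(z)$ and $d_c^+(z)$, as in Lemma~\ref{lem:sample}. Both are $0$ if $c=0$. For $t\ge c$, put
\[
\wh F_t(z)=F_t(z)+2\lambda\big(\wh d^+(z)-d_c^+(z)\big),\qquad \wh M_t=\min_z\wh F_t(z).
\]
By \eqref{eq:linear}, $\wh F_t$ is represented, up to a constant, by the following list. Every round up to $t$ has weight $1-\lambda$. Every sampled round on which $u$ has loss $0$ gets a further entry of weight $2\lambda c/m$. Every round in $(c,t]$ on which $u$ has loss $0$ gets a further entry of weight $2\lambda$.

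\begin{lemma}[sketch accuracy]\label{lem:sketch}
With high probability, $\lambda|\wh d(z)-d_c(z)|\le\delta\lambda d_c(z)+r$ for all $z$, and for all $t\ge c$:
\begin{enumerate}[(i)]
\item $|\wh M_t-M_t|\le\delta E_t+2r$;
\item every minimizer $z$ of $\wh F_t$ satisfies $F_t(z)\le M_t+3\delta E_t+5r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:sample} with $\beta=r/\lambda$ and a union bound over $z$ give the first claim, and the same claim for $d^+$. Hence, for all $z$ and $t\ge c$,
\[
|\wh F_t(z)-F_t(z)|\le2\delta\lambda d_c^+(z)+2r\le\delta\big(F_t(z)-\OPT_t\big)+2r .
\]
This implies (i). For a minimizer $z$ of $\wh F_t$ it gives $(1-\delta)(F_t(z)-\OPT_t)\le(1+\delta)E_t+4r$, and (ii) follows from $\delta\le1/5$.
\end{proof}

\subsection{Scoring a guide}

We assume that a list of the rounds $1,\dots,c$ with unit weights is already in memory. The first lemma measures the gap of an expert returned by the oracle, without reading that expert's history. It holds for real losses too.

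\begin{lemma}[gap of an answer]\label{lem:gap}
Let $\psi$ be a nonnegative combination of $m$ of the functions $\ell_1,\dots,\ell_c$, with total weight $W$. In time $O((m+1)\delta^{-1}\log(2+W))$ one can find a minimizer $z$ of $L_c+\psi$ and a number $G(z)$ with
\[
G(z)\le\gap_c(z)\le(1+\delta)G(z)+1 .
\]
\end{lemma}
\begin{proof}
Take $0=\theta_0<\theta_1<\dots<\theta_K=1$ with $\theta_1W\le1$ and $\theta_{k+1}=(1+\delta)\theta_k$ for $k\ge1$. We can do so with $K=O(\delta^{-1}\log(2+W))$. For each $k$, use $\Opt$ to find a minimizer $z_k$ of $L_c+\theta_k\psi$, and use $\Val$ to compute $\psi_k=\psi(z_k)$. The optimality of $z_k$ and of $z_{k+1}$ gives
\[
\theta_k(\psi_k-\psi_{k+1})\le L_c(z_{k+1})-L_c(z_k)\le\theta_{k+1}(\psi_k-\psi_{k+1}).
\]
The middle terms sum to $\gap_c(z_K)$, and for $k=0$ the right side is at most $1$. Return $z=z_K$ and $G(z)=\sum_{k=1}^{K-1}\theta_k(\psi_k-\psi_{k+1})$.
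\end{proof}

\begin{proposition}[scoring]\label{prop:score}
There is a procedure \textsc{Estimate} that, given a guide at time $c$, runs in time $\tO(\delta^{-2}(1+\lambda c/r))$ and with high probability returns $\wh E$ with $|\wh E-E_c|\le5\delta E_c+8r$.
\end{proposition}
\begin{proof}
If $c=0$, return $0$. Otherwise draw a fresh sketch at time $c$ and apply Lemma~\ref{lem:gap}. For $\lambda<1$, use $\psi=\frac{2\lambda}{1-\lambda}\wh d^+$. For $\lambda=1$, use $\psi=2m\,\wh d^+$. In the latter case the answer has $\wh d^+(z)=0$, because any expert with $\wh d^+>0$ has $\psi\ge2c>L_c(u)+\psi(u)$. In both cases the answer $z$ minimizes $\wh F_c$.

Return $\wh E=G(z)+\lambda\wh d(z)$. Let $E'=\gap_c(z)+\lambda d_c(z)=F_c(z)-\OPT_c$. Lemmas~\ref{lem:sketch} and~\ref{lem:gap} give
\[
E_c\le E'\le(1+3\delta)E_c+5r,\qquad|\wh E-E'|\le\delta E'+r+1\le2\delta E_c+3r.\qedhere
\]
\end{proof}

\subsection{Following a guide}

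A \emph{seat} has a fixed $\lambda$. It holds one guide $(u,\lambda)$ at a time and proposes an expert in each round. If $\lambda=1$, it proposes $u$.

If $\lambda\le\frac12$, the seat draws a sketch whenever it receives a new guide, and maintains the list for $\wh F_t$. After round $t$ it calls $\Opt$ to get a minimizer $z_t$ of $\wh F_t$, its \emph{leader}. It inserts $z_t$ into least-recently-used caches of sizes $1,2,4,\dots,2^{\lceil\log_2n\rceil}$. A cached expert stays in its slot until it is evicted, and empty slots are treated as holding expert $1$. The seat's proposal $\xi_t$ is the output of \textsc{Track} on these caches, with
\[
\eta=\lambda/8,\qquad g_t=\ell_t+\tfrac\lambda2D_t,\qquad D_t(z)=\mathbf 1[\ell_t(z)\ne\ell_t(u)].
\]
The caches and \textsc{Track} are not reset when the guide changes. Note that the leaders do not depend on the draws of \textsc{Track}.

\begin{proposition}[following]\label{prop:follow}
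With high probability, the following holds for a seat with $\lambda\le\frac12$ and all $v<t$. Suppose that the seat has the same guide and sketch in rounds $v+1,\dots,t$, and that $z_{v+1},\dots,z_t$ include exactly $k$ distinct experts. Then its proposals in these rounds have total loss at most
\[
\wh M_t-\wh M_v+65\Lambda k/\lambda .
\]
\end{proposition}
\begin{proof}
First suppose that an expert $x$ occupies one slot of a cache of size $K$ throughout an interval $I\subseteq(v,t]$. The difference $g_\tau(\xi_\tau)-g_\tau(x)$ is zero unless $\ell_\tau(\xi_\tau)\ne\ell_\tau(x)$, and is at most $5/4$ in absolute value. So its square is at most $2(D_\tau(\xi_\tau)+D_\tau(x))$. When we substitute this into Lemma~\ref{lem:track}, the terms $D_\tau(\xi_\tau)$ cancel, and we get
\begin{equation}\label{eq:slot}
\sum_{\tau\in I}\ell_\tau(\xi_\tau)\le\sum_{\tau\in I}\big(\ell_\tau(x)+\lambda D_\tau(x)\big)+8K\Lambda/\lambda .
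\end{equation}

Next we split $(v,t]$ greedily. Below, occurrences refer to the sequence $z_{v+1},\dots,z_t$. Let $t_0=v$. Given $t_j<t$, let $x_j$ be the expert among $z_{v+1},\dots,z_{t_j+1}$ whose last occurrence is latest, and let $t_{j+1}>t_j$ be the time of that occurrence. Write $P_j=(t_j,t_{j+1}]$. Let $k_j$ be the number of distinct leaders in $P_j$, with $P_{-1}=\emptyset$ and $k_{-1}=0$. The $x_j$ are distinct, so there are at most $k$ pieces.

An expert that first occurs in $P_j$ is a candidate at step $j+1$, so it occurs only in $P_j\cup P_{j+1}$. This has two consequences. First, $\sum_jk_j\le2k$. Second, the first occurrence of $x_j$, which is no later than $t_j+1$, lies in $P_{j-1}\cup P_j$. From then until time $t_{j+1}$, at most $k_{j-1}+k_j$ distinct experts are inserted. Thus in rounds $t_j+2,\dots,t_{j+1}$, the expert $x_j$ stays in one slot of a cache of size at most $2(k_{j-1}+k_j)$.

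Charge $1$ for round $t_j+1$ and apply \eqref{eq:slot} to the rest of $P_j$. The loss on $P_j$ is at most
\[
1+\wh F_{t_{j+1}}(x_j)-\wh F_{t_j}(x_j)+16\Lambda(k_{j-1}+k_j)/\lambda .
\]
Here $\wh F_{t_{j+1}}(x_j)=\wh M_{t_{j+1}}$ and $\wh F_{t_j}(x_j)\ge\wh M_{t_j}$. Summing over $j$ gives at most $\wh M_t-\wh M_v+k+64\Lambda k/\lambda$.
\end{proof}

\section{Full algorithm and analysis}\label{sec:full}

\begin{theorem}[Main algorithmic result]\label{thm:main}
Let $1\le q\le N$, $\nu=\sqrt{N/q}$ and $T\ge2\nu$. For binary losses, there is an algorithm with total running time $\tO(qT)$ whose regret, with probability at least $1-(NT)^{-10}$, is
\[
\tO\Big(\sqrt T+\nu\cdot\exp\Big(O\big(\sqrt{\log(T/\nu)\,\log\log(NT)}\big)\Big)\Big).
\]
\end{theorem}

For $T<2\nu$, every algorithm has regret at most $2\nu$.

\subsection{Full algorithm}

\paragraph{Parameters}
Set
\[
\kappa=400\Lambda^2,\qquad \omega=\sqrt{\log(T/\nu)\log\kappa},\qquad B=\lceil4\kappa^2e^{\omega}\rceil,\qquad\delta=\frac1{1000(B+\Lambda)} .
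\]
A block of $n$ rounds uses the accuracy $r=r(n)=\sqrt n+B^3\nu$ and the \emph{margin} $h=300(\rho'+\Lambda r)$. Here $\rho'$ is a bound on the prefix regret of the recursive calls, fixed in advance by \eqref{eq:rec} below. Note that $r\le h/3000$.

\paragraph{Algorithm description}
We run \textsc{Learn} (Algorithm~\ref{alg:learn}) on all $T$ rounds. It splits its block into at most $B$ \emph{epochs} of length at most $\lceil n/B\rceil$. A time $c$ is a \emph{checkpoint} if round $c+1$ starts an epoch. The \emph{scales} are $s=0,\dots,S$, where $S<\Lambda$ is the least integer with $2^{-S}n\le r$. Scale $s$ has $\lambda_s=2^{-s}$, and has its own guides, lists and $\Lambda$ seats. Repeated draws of an expert count as different guides.

The final decision is made by a \emph{master} copy of \textsc{Track}, with $g_t=\ell_t$ and $\eta=1/(2\sqrt n)$. It has an array of size one for the proposal of each seat, and another for the proposal of the recursive call.

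\begin{algorithm}[ht]
\caption{\textsc{Learn} on a block of $n$ rounds}\label{alg:learn}
\DontPrintSemicolon
\lIf{$n\le r$}{play expert $1$ in every round and stop}
\For{each scale $s$}{
Draw $\Lambda\lceil N/(\lambda_sr)\rceil$ guides $(u_i,\lambda_s)$, with $u_i$ independent and uniform in $[N]$\;
Give each guide $i$ an independent exponential bonus $b_i$ of mean $h$\;
}
\For{each checkpoint $c$, in order}{
\For{each scale $s$}{
Run \textsc{Estimate} on each guide $i$ of scale $s$, and give it the score $\wh E(i)-b_i$\;
Seat the $\Lambda$ guides of least score (a guide already seated keeps its seat and sketch)\;
}
Start a fresh copy of \textsc{Learn} on the next epoch\;
In each round of the epoch, advance this copy and all seats, and play the master's output\;
}
\end{algorithm}

\subsection{Analysis of \textsc{Learn}}

\subsubsection{Regret analysis}

\begin{proposition}[regret bound]\label{prop:regret}
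Let $n>r$. With high probability, if all the recursive calls have prefix regret $\rho'$, then \textsc{Learn} has prefix regret $\kappa(\rho'+\Lambda r)$.
\end{proposition}

Let $X_t$ be the loss of \textsc{Learn} in rounds $1,\dots,t$. For a guide $i$, write $M_t(i)$ and $E_t(i)$ for its value and excess, and put $f_t(i)=M_t(i)-b_i$. Let $f_t^{(s)}$ be the minimum of $f_t(i)$ over the guides of scale $s$.

We condition on the events of Lemmas~\ref{lem:track} and~\ref{lem:sketch} and Propositions~\ref{prop:score} and~\ref{prop:follow}, and on the following three events.
\begin{enumerate}[(E1)]
\item Every bonus is at most $\Lambda h$.
\item At each checkpoint $c$, at most $\Lambda$ guides of scale $s$ have $f_c(i)\le f_c^{(s)}+h$.
\item If the leaders of a seat of scale $s\ge1$ on an interval include at least $2\lambda_sr$ distinct experts, then one of them is the expert of a guide of scale $s-1$.
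\end{enumerate}
Each holds with high probability. For (E1) this is immediate, and for (E2) it is Lemma~\ref{lem:crowd}. For (E3), observe that the leaders at scale $s$ are determined by the losses and by the guides, bonuses and sketches of scale $s$. They are independent of the guides of scale $s-1$. There are at least $\Lambda N/(2\lambda_sr)$ of those, so they miss a fixed set of at least $2\lambda_sr$ experts with probability at most $e^{-\Lambda}$. Take a union bound over seats and intervals.

By Lemma~\ref{lem:track}, on any interval the master loses at most $2\Lambda\sqrt n+\sqrt n\le3\Lambda r$ more than any one of its slots. So for a checkpoint $c$ and a time $t$ in the epoch that follows it,
\begin{equation}\label{eq:epoch}
X_t-X_c\le\min_z\big(L_t(z)-L_c(z)\big)+\rho'+3\Lambda r\le\min_z\big(L_t(z)-L_c(z)\big)+h/100 .
\end{equation}
Summing over epochs gives the crude bound
\begin{equation}\label{eq:width}
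X_t\le\OPT_t+Bh\qquad\text{for all }t .
\end{equation}

Put $R_s=(s+1)(\Lambda+1)h$, with $R_{-1}=0$. The next lemma is the core of the analysis.

\begin{lemma}[ladder]\label{lem:ladder}
For every scale $s$ and every $0\le t\le n$, we have $X_t\le f_t^{(s)}+R_s$.
\end{lemma}
\begin{proof}
We use induction on $s$, and for fixed $s$, induction on $t$. Let $i$ be a guide attaining $f_t^{(s)}$. Call a time $v\le t$ \emph{slack} if
\[
X_v\le f_v(i)+R_s-h/2,
\]
and \emph{tight} otherwise. Time $0$ is slack by (E1). If $t$ is slack we are done, so assume that it is tight. By (E1), at every tight time
\begin{equation}\label{eq:tight}
M_v(i)<X_v-R_{s-1}-h/2 .
\end{equation}
Together with \eqref{eq:width}, this gives $E_v(i)\le Bh$. In particular, at a tight time the error terms in Lemma~\ref{lem:sketch}(i) and (ii) for guide $i$ are at most $h/100$.

\medskip\noindent\emph{Step 1: guide $i$ is seated at every tight checkpoint $c<t$.}
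The induction on $t$ gives $X_c\le f_c^{(s)}+R_s$. As $c$ is tight, $f_c(i)<f_c^{(s)}+h/2$. Let $j$ be a guide of scale $s$ with $f_c(j)>f_c^{(s)}+h$, and put $\Delta=f_c(j)-f_c(i)>h/2$. Then
\[
E_c(j)=E_c(i)+\Delta+b_j-b_i\le\Delta+(B+\Lambda)h .
\]
By Proposition~\ref{prop:score}, the errors in the scores of $i$ and $j$ add up to at most
\[
5\delta\Delta+10\delta(B+\Lambda)h+16r\le\Delta/2+h/50<\Delta .
\]
So $j$ has a larger score than $i$. By (E2), at most $\Lambda$ guides remain, including $i$. Hence $i$ is seated.

\medskip\noindent\emph{Step 2: the entry costs little.}
Let $a<t$ be the last slack time, and let $c\le a$ be the last checkpoint at or before $a$. We find a time $v\in(a,t]$ such that $i$ is seated throughout rounds $v+1,\dots,t$, and
\begin{equation}\label{eq:entry}
X_v\le f_v(i)+R_s-h/2+h/100 .
\end{equation}
\begin{itemize}
\item Suppose $c$ is tight. Take $v=a+1$. Then \eqref{eq:entry} holds because $X_v\le X_a+1$ and $M_v(i)\ge M_a(i)$. By Step 1, $i$ is seated at $c$ and at every later checkpoint before $t$.
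\item Suppose $c$ is slack. Let $v$ be the smaller of $t$ and the last round of the epoch that follows $c$. Penalties are nonnegative, so $M_v(i)\ge M_c(i)+\min_z(L_v(z)-L_c(z))$. Thus \eqref{eq:epoch} gives \eqref{eq:entry}. If $v<t$, then $v$ is a tight checkpoint, and Step 1 applies to it and to every later checkpoint before $t$.
\end{itemize}
If $v=t$, then \eqref{eq:entry} finishes the proof. Otherwise $i$ keeps one seat and one sketch in rounds $v+1,\dots,t$, and all of the times $v,\dots,t$ are tight.

\medskip\noindent\emph{Step 3: the margin pays for following the guide.}
If $s=0$, the loss of the seat in these rounds is exactly $M_t(i)-M_v(i)$.

Let $s\ge1$ and $\tau\in(v,t]$. By Lemma~\ref{lem:sketch}(ii) and \eqref{eq:tight}, the leader $z_\tau$ of the seat satisfies
\[
L_\tau(z_\tau)\le F_\tau(z_\tau)\le M_\tau(i)+h/100<X_\tau-R_{s-1} .
\]
On the other hand, the induction on $s$ and \eqref{eq:value} give $X_\tau\le L_\tau(u_j)+R_{s-1}$ for every guide $j$ of scale $s-1$. So no $z_\tau$ is the expert of such a guide. By (E3), there are fewer than $2\lambda_sr$ distinct leaders in $(v,t]$. Proposition~\ref{prop:follow} and Lemma~\ref{lem:sketch}(i) now bound the loss of the seat by $M_t(i)-M_v(i)+h/50+130\Lambda r$.

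In both cases the master adds at most $3\Lambda r$. Combining this with \eqref{eq:entry},
\[
X_t\le f_t(i)+R_s-\frac h2+\frac{3h}{100}+133\Lambda r\le f_t(i)+R_s,
\]
where the last step uses $\Lambda r\le h/300$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regret}]
By \eqref{eq:value} and the choice of $S$, we have $f_t^{(S)}\le\OPT_t+r$. Lemma~\ref{lem:ladder} gives $X_t-\OPT_t\le r+\Lambda(\Lambda+1)h\le\kappa(\rho'+\Lambda r)$.
\end{proof}

\subsubsection{Running time}

\begin{proposition}[time bound]\label{prop:time}
Apart from its recursive calls, \textsc{Learn} takes time $\tO(qn)$.
\end{proposition}
\begin{proof}
Assume $n>r$. Then $\lambda_sn/r>\frac12$ at every scale, so one call to \textsc{Estimate} takes time $\tO(B^2\lambda_sn/r)$. Over all checkpoints, scale $s$ spends
\[
\tO\Big(B\cdot\Big(1+\frac N{\lambda_sr}\Big)\cdot\frac{B^2\lambda_sn}r\Big)=\tO\Big(\frac{B^3n}r+\frac{B^3Nn}{r^2}\Big)=\tO(qn),
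\]
because $r\ge B^3\sqrt{N/q}\ge B^3$. This also covers drawing and sorting the guides, and drawing the sketches of the seats.

Each seat keeps its entries of weight $1-\lambda_s$ for the whole block, so the history is never copied. Every other entry is written once and deleted at most once. The lists, the caches and all copies of \textsc{Track} take $\tO(n)$ time in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Blocks at depth $j$ of the recursion have length at most $n_j=\lceil T/B^j\rceil$. At depth $J=\lceil\log(T/\nu)/\log B\rceil$ the length is at most $\lceil\nu\rceil$, so the recursion has stopped. Proposition~\ref{prop:time} gives total time $\tO(qT)$. Define
\begin{equation}\label{eq:rec}
\rho_J=r(n_J),\qquad\rho_j=\kappa\big(\rho_{j+1}+\Lambda r(n_j)\big),
\end{equation}
and let blocks at depth $j$ use $\rho'=\rho_{j+1}$. By Proposition~\ref{prop:regret} and a union bound, every block at depth $j$ has prefix regret $\rho_j$. Since $r(n_j)\le\sqrt{T/B^j}+2B^3\nu$ and $\sqrt B\ge2\kappa$,
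\[
\rho_0\le\Lambda\sum_{j=0}^J\kappa^{j+1}r(n_j)\le2\kappa\Lambda\sqrt T+4\Lambda\kappa^{J+1}B^3\nu .
\]
Finally, $\log B\ge\omega$ gives $\kappa^J\le\kappa e^{\omega}$, and $B^3=\tO(e^{3\omega})$. So $\rho_0=\tO(\sqrt T+\nu e^{4\omega})$.
\end{proof}

For every fixed $\alpha>0$ we have $4\omega\le\alpha\log(T/\nu)+(4/\alpha)\log\kappa$. The regret is therefore
\begin{equation}\label{eq:alpha}
\tO\big(\sqrt T+\nu^{1-\alpha}T^\alpha\big).
\end{equation}

\begin{corollary}\label{cor:time}
With $q=1$, the regret is $\tO(\sqrt T)+N^{1/2+o(1)}$. For every fixed $\gamma>0$, average regret $\eps$ is reached in total time $\tO(\sqrt N/\eps^{1+\gamma}+1/\eps^2)$.
\end{corollary}
\begin{proof}
If $T\ge N^{3/2}$, then \eqref{eq:alpha} with $\alpha=\frac14$ is $\tO(\sqrt T)$. Otherwise $e^{4\omega}$ and all logarithmic factors are $N^{o(1)}$. For the second claim, use \eqref{eq:alpha} with $\alpha=\gamma/(1+\gamma)$.
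\end{proof}

\section{Real-valued losses}\label{sec:real}

Say that a problem \emph{admits thresholding} if, given $y\in\mathcal Y$ and $\theta\in[0,1]$, one can form in unit time an action $y^\theta$ with $\ell(x,y^\theta)=\mathbf 1[\ell(x,y)>\theta]$ for all $x$. An example is cost-sensitive classification with a fixed label set. There an action is a context together with a vector of label costs, and we threshold that vector.

\begin{corollary}\label{cor:threshold}
If a problem with losses in $[0,1]$ admits thresholding, then the bounds of Theorem~\ref{thm:main} hold for its expected regret.
\end{corollary}
\begin{proof}
Run the algorithm on the actions $y_t^{\theta_t}$, with $\theta_t$ independent and uniform. This preserves the expected loss of the algorithm and of each expert. The expected minimum of the experts' losses is at most the minimum of their expectations.
\end{proof}

Without thresholding we lose the identity \eqref{eq:linear}. We can still run the scale $\lambda=1$ on its own, if we score every expert.

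\begin{theorem}\label{thm:real}
For arbitrary losses in $[0,1]$, there is an algorithm with total running time $\tO(T)$ and regret $\tO(\sqrt T+N^{O(1)})$, with probability at least $1-(NT)^{-10}$.
\end{theorem}

The oracle may never return a given expert $x$. We score $x$ by comparing it with a mixture of experts that the oracle has returned.

\begin{lemma}[scoring all experts]\label{lem:real}
There is an absolute constant $C_1$ such that the following holds. Given $c\ge1$, $r\ge1$ and $\delta\le1/5$, one can compute in time $\tO(N^{C_1}\delta^{-2}(1+c/r))$ numbers $\wh E(x)$ that with high probability satisfy $|\wh E(x)-\gap_c(x)|\le\delta\,\gap_c(x)+8r$ for all $x\in[N]$.
\end{lemma}
\begin{proof}
Sample $m=\lceil4N\Lambda c/(\delta r)\rceil$ rounds from $[c]$ and read all losses on them. We maintain a set $Z$ of experts $z$ for which we know an estimate $G(z)$ as in Lemma~\ref{lem:gap}. Initially $Z$ holds a minimizer of $L_c$, with $G=0$.

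For an expert $x$, form the matrix with entries $\ell_t(z)-\ell_t(x)$, for $z\in Z$ and sampled $t$. Round the entries down to multiples of $1/c$. Solve the zero-sum game in which the minimizer picks $z$ and the maximizer picks $t$. This is a linear program with at most $N+1$ variables and $O(\log(2c))$-bit coefficients. The ellipsoid method finds optimal primal and dual solutions using $\poly(N,\log(2c))$ scans of the constraints and as many further steps \cite[Chapter 6]{GLS88}.

\emph{Case 1: the value is at least $1/c$.} We get a distribution $w$ on sampled rounds with $\sum_tw_t(\ell_t(z)-\ell_t(x))\ge1/c$ for all $z\in Z$. Apply Lemma~\ref{lem:gap} with $\psi=2c^2\sum_tw_t\ell_t$. Under $L_c+\psi$, the expert $x$ is strictly better than every member of $Z$, so the answer is new. Add it to $Z$ and try $x$ again. This case occurs at most $N$ times in total.

\emph{Case 2: the value is below $1/c$.} Round the minimizer's strategy to a distribution $p$ on $Z$ whose entries are multiples of $1/(Nc)$, moving it by at most $1/c$ in $\ell_1$. Then
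\[
\phi_t=\ell_t(x)-\sum_zp_z\ell_t(z)+3/c\ \in[-1,4]
\]
is nonnegative on every sampled round. Let $\Phi^+$ and $\Phi^-$ be the sums over $t\in[c]$ of the positive and negative parts of $\phi_t$, and let $\wh\Phi^\pm$ be their sample estimates. Output $\wh E(x)=\sum_zp_zG(z)+\wh\Phi^+$.

There are at most $N(Nc+1)^N$ pairs $(x,p)$. For each pair and each sign, Lemma~\ref{lem:sample}, applied after division by $4$, gives $|\wh\Phi^\pm-\Phi^\pm|\le\delta\Phi^\pm+r$ except with probability $2e^{-N\Lambda/3}$. So with high probability this holds for all pairs. As $\wh\Phi^-=0$, we get $\Phi^-\le2r$. Hence
\[
E':=\sum_zp_z\gap_c(z)+\Phi^+=\gap_c(x)+\Phi^-+3
\]
is within $5r$ of $\gap_c(x)$. Also $|\wh E(x)-E'|\le\delta E'+1+r\le\delta\,\gap_c(x)+3r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Put $\nu=N^{C_1}$, and assume $T\ge2\nu$, since otherwise the claim is trivial. Run \textsc{Learn} with the single scale $s=0$. The guides are $\Lambda$ copies of every expert, the value of a guide is $M_t(i)=L_t(u_i)$, and Lemma~\ref{lem:real} replaces \textsc{Estimate}. Scoring takes time $\tO(B^3\nu n/r)=\tO(n)$ per block.

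The case $s=0$ of Lemma~\ref{lem:ladder} uses only \eqref{eq:epoch}, \eqref{eq:width}, (E1), (E2), the accuracy of the scores and the guarantee of the master. None of these needs binary losses. Now $f_t^{(0)}\le\OPT_t$, so Proposition~\ref{prop:regret} holds, and so does the recursion \eqref{eq:rec}. By \eqref{eq:alpha} with $\alpha=\frac14$, the regret is $\tO(\sqrt T+\nu^{3/4}T^{1/4})=\tO(\sqrt T+\nu^{3/2})$.
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{theorem}[Lower bound at every horizon]\label{thm:lower}
Let $q\ge1$. Every randomized algorithm that plays $T$ rounds in total time $qT$ has expected regret $\Omega(\min\{T,\sqrt T+\sqrt{N/q}\})$ on some instance with binary losses. Consequently, for $\eps$ below an absolute constant, expected average regret $\eps$ requires total time $\Omega(\sqrt N/\eps+1/\eps^2)$.
\end{theorem}

The bound $\Omega(\sqrt T)$ is classical, and holds for two experts with no limit on computation \cite{CBL06}. So let $m=\lfloor\frac1{25}\min\{T,\sqrt{N/q}\}\rfloor$, assume $m\ge1$, and put $p=m/T$ and $K=11m\le N/2$. We prove the bound $\Omega(m)$.

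\paragraph{Hard distribution}
Draw a uniformly random sequence of distinct experts $a_1,\dots,a_K$, the \emph{champions}. Draw independent coins $\zeta_t(x)\sim\mathrm{Bernoulli}(p)$ for all $t$ and $x$. Set $j(1)=1$ and
\[
j(t+1)=\min\{K,\ j(t)+\zeta_t(a_{j(t)})\}.
\]
In round $t$, the champion $a_K$ and all champions $a_j$ with $j>j(t)$ have loss $0$. Every other expert $x$ has loss $\zeta_t(x)$. Thus $\OPT_T=0$, and $a_{j(t+1)}$ has no loss in rounds $1,\dots,t$.

The actions $y_1,\dots,y_T$ are distinct uniformly random elements of a set $\mathcal Y$ of size at least $100qT^2$. All other actions give loss $0$ to every expert. The oracle $\Opt$ returns the first champion with zero loss on all listed actions, which is a valid answer.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We compare the game with a simulation that uses the same random variables. Once round $t$ has been revealed, call $a_1,\dots,a_{j(t+1)}$ \emph{public}; initially only $a_1$ is public. The simulation treats every action that has not been revealed as having zero losses. It answers $\Opt$ by the rule above, which then always returns a public champion. It answers $\Val(x,y_v)$, for a revealed $y_v$, with the true loss if $x$ is public and with $\zeta_v(x)$ otherwise. In round $t$ it charges $\zeta_t(x_t)$. If the algorithm exceeds $qT$ steps in the simulation, it plays expert $1$ from then on.

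Say that the algorithm \emph{touches} $(x,v)$ if it plays $x$ in round $v$, or queries $\Val(x,y_v)$ after that round. The game and the simulation have the same answers and the same charges unless one of the following occurs in the simulation.
\begin{enumerate}[(i)]
\item \emph{The champion $a_K$ becomes public.} This needs $\sum_t\zeta_t(a_{j(t)})\ge K-1\ge10m$. The sum has mean $m$, so the probability is at most $0.1$.
\item \emph{The algorithm writes down some $y_t$ before it is revealed.} Given the simulated view, the future actions are uniform among the unrevealed ones. The probability is at most $qT\cdot T/(|\mathcal Y|-T)\le0.02$.
\item \emph{The algorithm touches $(x,v)$, where $\zeta_v(x)=1$ and $x$ is a champion that is not yet public.} It suffices to consider first touches of pairs whose expert is not public. Up to such a touch, the simulated view depends only on the algorithm's randomness, the revealed actions, the public champions and their coins, and the coins of pairs touched earlier. Given all of these, $\zeta_v(x)=1$ with probability $p$. Independently, $x$ is a champion with probability at most $K/(N-K)\le2K/N$. There are at most $2qT$ touches, so the probability is at most
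\[
2qT\cdot\frac mT\cdot\frac{22m}N=\frac{44qm^2}N\le\frac{44}{625}<0.08 .
\]
\end{enumerate}

In the simulation, $x_t$ is independent of the coins of round $t$, so the total charge is $\mathrm{Binomial}(T,p)$. Its mean $m$ is an integer, and is therefore also a median. So with probability at least $0.5-0.2$, the algorithm loses at least $m$ in the real game. The regret is never negative, so its expectation is at least $0.3m$. Some fixed instance attains this bound.

For the last claim, suppose that the expected regret is at most $\eps T$ for a small enough $\eps$. Then $\eps T=\Omega(\sqrt T+\sqrt{N/q})$. This gives $qT\ge T=\Omega(1/\eps^2)$ and $qT=\Omega(\sqrt{qN}/\eps)=\Omega(\sqrt N/\eps)$.
\end{proof}

\section{Conclusion}\label{sec:con}

With an optimization oracle, polylogarithmic time per round suffices for near-optimal regret, up to an additive term that depends only on the number of experts. For binary losses this term is $N^{1/2+o(1)}$, and the exponent cannot be lowered. We leave the following questions open.
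\begin{enumerate}[(i)]
\item Is the additive term also $N^{1/2+o(1)}$ for arbitrary real losses? Theorem~\ref{thm:real} gives only some polynomial in $N$.
\item Can the sub-polynomial factor in Theorem~\ref{thm:main} be made polylogarithmic, and can the time per round be made worst-case?
\item Hazan and Koren also solve zero-sum games with best-response oracles in time $\tO(\sqrt N/\eps^2)$. Our analysis needs an oblivious adversary, so it does not carry over. What is the optimal dependence on $\eps$ there?
\end{enumerate}

\end{document}
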